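\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Qua}{\mathrm{Qua}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title{The Erd\H{o}s--Ko--Rado theorem for the classical forms graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all largest $t$-intersecting families in the Hermitian, alternating and quadratic forms graphs, for every $t$ and every finite field, once the diameter exceeds an absolute constant. The proof rests on a stability theorem, which also yields the Erd\H{o}s--Ko--Rado theorem for unitary groups and for symplectic groups of odd characteristic in large dimension.
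\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s, Ko and Rado \cite{EKR} showed in 1961 that, for large $v$, the $d$-subsets of a $v$-set through $t$ fixed points form a largest family in which any two members share $t$ points. The question makes sense in every distance-regular graph of diameter $d$. A set of vertices is \emph{$t$-intersecting} if its \emph{width}, the greatest distance between two of its members, is at most $w=d-t$. The largest such sets are known for the Johnson graphs \cite{AK1}, Hamming graphs \cite{AK2}, Grassmann and bilinear forms graphs \cite{FW,Huang,T06}, and twisted Grassmann graphs \cite{T12}. Tanaka \cite{T12} gave a unified linear programming approach to many of these results, which applies when the optimal families are \emph{descendents}. The Hermitian, alternating and quadratic forms graphs are beyond its reach, since they have no descendents with $1<w<d-1$ \cite{T11}. For general $w$, the closest results we know concern linear and affine spaces of symmetric or alternating matrices of bounded rank \cite{Mesh,LR,dSP}. For the related dual polar graphs, see \cite{PSV} when $t=1$ and \cite{IM} when $w=O(\sqrt d)$.

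In this paper we solve the problem for these three families of forms graphs, for all $t$ and all fields, provided $d$ exceeds an absolute constant (Theorem \ref{main}). The answer changes near $t=d/5$, at a point which we determine exactly. Below it, the optimal families consist of all forms with prescribed rows. Above it, they are cut out by balls of a dual polar graph, whose centres need not be forms, and they are usually not linear. The main step is a stability theorem which describes \emph{every} $t$-intersecting family, up to an error exponentially smaller than the maximum (Theorem \ref{stability}). We also apply it to classical groups (Theorem \ref{groups}). The constant bounding $d$ is effective, but we have not computed it, and small diameters remain open.

\section{A stability approach to the Erd\H{o}s--Ko--Rado theorem for forms graphs}\label{sec: approach}

Let $V$ be an $n$-dimensional space over $\mathbb{F}_b$. Let $\cF(V)$ be the additive group of Hermitian forms ($b=q^2$), symmetric bilinear forms ($b=q$ odd), or alternating forms ($b=q$) on $V$. Put $\varepsilon=0,1,-1$ respectively and $c(i)=i(i+\varepsilon)/2$, so that $|\cF(V)|=b^{c(n)}$. Forms are linear in the second variable. We write $Az=A(\cdot,z)$, an element of the space $V^\vee$ of conjugate-linear functionals, and identify $\cF(V/R)$ with $\{A:R\subseteq\rad A\}$. For any subspace $F$,
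\begin{equation}\label{border}
 z\in\rad(B|_F),\ Bz\ne0\quad\Longrightarrow\quad \rk B\ge\rk B|_F+2.
\end{equation}
The proportion $p_m$ of nonsingular forms in dimension $m$ is $\prod_{i=1}^m(1+(-q)^{-i})\ge1-1/q$ in the Hermitian case. Otherwise it is $\prod_{i\le m,\ i\text{ odd}}(1-q^{-i})>2/5$, except that $p_m=0$ for alternating forms with $m$ odd.

Equip $V\oplus V^\vee$ with the form $((z,f),(z',f'))\mapsto f'(z)-\overline{f(z')}$, or with the quadratic form $f(z)$ in the alternating case. Its \emph{generators} (maximal totally isotropic or singular subspaces) are the vertices of a dual polar graph $\Pi$, with distance $\partial(L,L')=n-\dim L\cap L'$. We identify $A\in\cF(V)$ with $L_A=\{(z,Az):z\in V\}$. Then $\cF(V)$ is the set of generators opposite to $V^\vee$, and $\partial(A,B)=\rk(A-B)$. We use the following facts; see \cite[\S\S9.4--9.5]{BCN}. The graph $\Pi$ is distance-transitive, with valencies $k_i=\gauss{n}{i}_bb^{c(i)}$. The generators containing a totally isotropic (singular) subspace $J$ form a dual polar graph $\Pi_J$ of the same type and of diameter $n-\dim J$. Each generator $L$ has a \emph{gate} $L_J\in\Pi_J$, with
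\begin{equation}\label{gate}
 \partial(L,L')=\partial(L,L_J)+\partial(L_J,L')\quad(L'\in\Pi_J).
\end{equation}
Every clique lies in some $\Pi_J$ with $\dim J=n-1$, so has at most $b+1$ vertices.

Fix $D$ with $0\le D<n$, taking $D$ odd in the alternating case, and put $s=n-D$ and $r=\lfloor D/2\rfloor$. A \emph{$D$-family} is a set $Y\subseteq\cF(V)$ with $\rk(A-B)\le D$ for all $A,B\in Y$. A \emph{pencil} is a coset of $\cF(V/R)$ with $\dim R=s$; it is the set of forms in some $\Pi_J$ with $\dim J=s$. For $0\le j\le r$ let
\begin{equation}\label{Nj}
 N_j=b^{c(n)-c(n-j)+c(D-2j)}=N_0\,b^{j(3j+2s-2D-\varepsilon)/2},\qquad N=\max\{N_0,N_r\}.
\end{equation}
A pencil has size $N_0$. Moreover $N_r/b\le k_r\le4N_r$ and $N_j\le Nb^{-3j(r-j)/2}$. Throughout, $O(1)$ denotes an absolute constant, and ``large'' means exceeding an absolute constant. In particular all estimates are uniform in $q$ and $D$.

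\subsection{Centres}
Let $Z,L$ be generators, let $0\le u<n$, and let $\delta<\partial(L,Z)+u$ be an integer. We claim that
\begin{equation}\label{sphere}
 \#\{L':\partial(L',Z)=u,\ \partial(L',L)\le\delta\}\le2u\,b^{\delta+1-n}k_u.
\end{equation}
Take a random geodesic $Z=L_0,L_1,\dots,L_u$. Its end is uniform on the sphere about $Z$. The hyperplane $L_i\cap L_{i+1}$ of $L_i$ is uniform among those not containing $L_i\cap Z$, and these are at least half of all hyperplanes. The step moves away from $L$ unless this hyperplane contains $L_i\cap L$. If $\partial(L_i,L)\le\delta+1$, the latter has probability at most $2b^{\delta+1-n}$. If no step of this kind occurs, then $\partial(L_u,L)>\delta$. This proves \eqref{sphere}.

Put $\eta=nb^{3-s}$. Call a generator $Z$ a \emph{centre} of a $D$-family $Y$ if more than $\eta k_r$ members of $Y$ are at distance $r$ from $Z$. Since $k_i/k_{i-1}\ge b^{n-i-1}$, we have $k_0+\dots+k_{r-1}\le\eta k_r$. Together with \eqref{sphere} this gives

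\begin{lem}\label{centres}
Let $Y$ be a $D$-family.
\begin{enumerate}
\item[(i)] If $Z$ is a centre of $Y$, and a generator $L$ is within distance $\delta\le D+2$ of every member of $Y$, then $\partial(L,Z)\le\delta-r$.
\item[(ii)] If $Z$ is not a centre of $Y$, then at most $8\eta N_r$ members of $Y$ are within distance $r$ of $Z$. \qed
\end{enumerate}
\end{lem}

\subsection{Rigid members}
Suppose $r\ge1$. Let $Y$ be a $D$-family and $A\in Y$. A \emph{witness} for a nonzero $z\in V$ (at $A$) is a form $B\in Y$ with $z\in\rad(A-B)$ and $\rk(A-B)\ge D-1$. Call $A$ \emph{rigid} if at least $3/5$ of the nonzero vectors have a witness at $A$, and \emph{loose} otherwise. We show that rigid members are nearly determined by their restrictions to a $D$-space.

Choose uniformly at random subspaces $F\subset E$ of dimensions $D$ and $\min\{n,D+6\}$. Say that $z\in E$ is \emph{$E$-tight} if it has a witness $B$ with $E+\rad(A-B)=V$. Say that $z\in F$ is \emph{$F$-tight} if it has a witness $B$ with $\rk(A-B)|_F=D-1$. For $W\in\{E,F\}$ and $A'\in Y$, applying \eqref{border} to $A'-B$ gives
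\begin{equation}\label{tight}
 z\text{ is $W$-tight at }A,\quad A'|_W=A|_W\quad\Longrightarrow\quad A'z=Az.
\end{equation}
Call $A$ \emph{good} if more than half of the nonzero vectors of $E$ are $E$-tight, and at least $1/48$ of those of $F$ are $F$-tight.

We claim that a rigid $A$ is good with probability at least $1/300$. Let $z$ have a witness $B$, put $R=\rad(A-B)$, and condition on $z\in E$. Fewer than $b^D$ hyperplanes contain $R$, and each contains $E$ with probability at most $b^{-D-5}$. Hence $E+R=V$ with probability at least $31/32$. The expected proportion of $E$-tight vectors in $E$ therefore exceeds $0.58$, and this proportion exceeds $1/2$ with probability at least $0.16$.

Now fix such an $E$ and an $E$-tight $z$ with its witness, and condition on $z\in F$. Then $F\cap R=\langle z\rangle$ with probability at least $\prod_{i\ge1}(1-b^{-i})>1/4$. If $\rk(A-B)=D-1$, this makes $z$ $F$-tight. If $\rk(A-B)=D$, then the forms are not alternating, and the image of $F$ is a random hyperplane of $V/R$, which is nondegenerate with probability at least $1/3$. The expected proportion of $F$-tight vectors is thus at least $1/24$, so it is at least $1/48$ with probability at least $1/48$. The claim follows.

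Fix $F,E$ for which at least $1/300$ of the rigid members are good, and let $A$ be good. Its $F$-tight vectors span a subspace of codimension at most $5$ in $F$, hence at most $11$ in $E$. By \eqref{tight}, the members of $Y$ agreeing with $A$ on $F$ have only $b^{O(1)}$ different restrictions to $E$. Next, if $A'\in Y$ agrees with $A$ on $E$, then $E\subseteq\rad(A'-A)$, because the $E$-tight vectors span $E$. For a witness $B$ with $E+\rad(A-B)=V$ we then have $\rk(A'-B)=\rk(A-B)+\rk(A'-A)$, so $\rk(A'-A)\le1$. Good members with the same restriction to $E$ therefore form a clique of $\Pi$. We have shown:

\begin{lem}\label{rigid}
Let $r\ge1$. If a $D$-family has $m$ rigid members, then its members have at least $b^{-O(1)}m$ different restrictions to some $D$-dimensional subspace. In particular $m\le b^{O(1)}N_0$. \qed
\end{lem}

\subsection{Loose members}
Let $e(n,D)$ be the largest size of a $D$-family without centres. If $r=0$, such a family is a clique, and it is empty when $\eta<1$. So in that case $e(n,D)\le b^{O(1)}\eta N_r$.

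Suppose $r\ge1$, and let $Y$ be a $D$-family without centres. By averaging, some $z\ne0$ has no witness at $2/5$ or more of the loose members. Divide these members into classes $Y_f$ according to $f=Az$. There are at most $b^{c(n)-c(n-1)}$ classes. Since $z$ has no witness, each class is a translate of a $(D-2)$-family in $\cF(V/\langle z\rangle)$, whose dual polar graph is $\Pi_{\langle(z,f)\rangle}$. Let $C_f$ be the set of centres of $Y_f$ in this graph. Deleting the balls of radius $r-1$ about $C_f$ leaves a family without centres, so leaves at most $e(n-1,D-2)$ members of $Y_f$.

To count the deleted members, let $Z\in C_f$ and $Z'\in C_{f'}$. By \eqref{gate} and Lemma \ref{centres}(i) for $Y_f$, every member of $Y$ is within distance $D-r+1$ of $Z$. The same argument for $Y_{f'}$, with $L=Z$, gives
\[
 \partial(Z,Z')\le D-2r+2\le3.
\]
Choose $Z_1,Z_2\in\bigcup_fC_f$ at maximal distance $i\le3$, and put $J=Z_1\cap Z_2$. By \eqref{gate}, any $Z\in\bigcup_fC_f$ satisfies
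\[
 2i\ge\partial(Z,Z_1)+\partial(Z,Z_2)\ge2\partial(Z,Z_J)+i,
\]
so $\partial(Z,Z_J)\le1$. (This is the triple intersection bound of \cite{IM}.) Thus all deleted members lie in the $b^{O(1)}$ balls of radius $r$ about the vertices of $\Pi_J$. By Lemma \ref{centres}(ii), the number of loose members of $Y$ is at most
\[
 \tfrac52\bigl(b^{c(n)-c(n-1)}e(n-1,D-2)+b^{O(1)}\eta N_r\bigr).
\]
By Lemma \ref{rigid}, adding $b^{O(1)}N_0$ to this gives a bound for $e(n,D)$. We iterate, noting that $s$ increases by one at each step and that $5/2\le b^{4/3}$. The number of loose members is then at most
\begin{equation}\label{iterated}
 b^{O(1)}\Bigl(\sum_{j=1}^{r-1}b^{4j/3}N_j+n^2b^{r/3-s}N_r\Bigr).
\end{equation}

Suppose $r\ge n/10$. Each term of the sum is at most $Nb^{-j(r-j)/6}\le Nb^{-(r-1)/6}$. If $s\ge2r/5$, then $b^{r/3-s}\le b^{-r/15}$. If $s<2r/5$, then $N_r\le b^{-r^2/10}N_0$ by \eqref{Nj}, as $2D+\varepsilon\ge4r$. Suppose instead $r<n/10$. Then $s\ge4n/5-1$, and \eqref{Nj} gives
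\begin{equation}\label{small r}
 N_j\le b^{-n/2}N_r\quad(0\le j<r).
\end{equation}
In every case \eqref{iterated} is exponentially smaller than $N$. Hence:

\begin{lem}\label{loose}
There is an absolute constant $\gamma_0>0$ such that, for $n$ large and $r\ge1$, a $D$-family without centres has at most $b^{-\gamma_0n}N$ loose members. \qed
\end{lem}

\subsection{Families with many restrictions}
We need two Fourier estimates. Let $\dim F=m\ge2$. The characters of $\cF(F)$ correspond to the forms $\xi$ of the same type on the dual space. The $GL(F)$-orbit of any $\xi\ne0$ has at least $b^{m-2}$ elements: choose a basis with $\xi(e_1,e_2)\ne0$ and add multiples of $e_2$ to $e_3,\dots,e_m$. Call a form \emph{regular} if it has the largest rank occurring in $\cF(F)$. The regular forms have density at least $2/5$. By invariance and Parseval's identity, the nontrivial Fourier coefficients of their indicator have modulus at most $b^{1-m/2}$. So for subsets $\cA,\cA'\subseteq\cF(F)$ of densities $\alpha,\alpha'$ and uniform $A,A'\in\cF(F)$,
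\begin{equation}\label{mixing}
 \Pr(A\in\cA,\ A'\in\cA',\ A-A'\text{ is regular})\ge\tfrac25\alpha\alpha'-b^{1-m/2}\sqrt{\alpha\alpha'}.
\end{equation}

Next let $(z_0,z_1)$ be a random linearly independent pair in $F$, with span $U$. A character $\xi\ne0$ is trivial on $\cF(F/U)$ only if the annihilator of $U$ is totally isotropic for $\xi$. This forces $\rk\xi\le4$ and $U\cap\operatorname{im}\xi\ne0$, so it has probability at most $b^{O(1)-m}$. The pair $(Az_0,Az_1)$ records exactly the coset of $A$ modulo $\cF(F/U)$. By Parseval and Cauchy--Schwarz, the distributions of $(z_0,z_1,Az_0,Az_1)$ for uniform $A\in\cA$ and for uniform $A\in\cF(F)$ therefore have total variation distance at most
\begin{equation}\label{sampling}
 b^{O(1)-m/2}\alpha^{-1/2}.
\end{equation}

Now let $n$ be large, $D\ge n/5$, and $\lambda=b^{-D/2}$. Let $Y$ be a $D$-family whose members have distinct restrictions to a $D$-space $F$. We show that all but $\lambda^{1/5}N_0$ members lie in one pencil, by a linearity test in the spirit of \cite{BLR}. Let $\cA\subseteq\cF(F)$ be the set of restrictions, $\alpha$ its density, and $\hat A\in Y$ the extension of $A\in\cA$. We may assume $\alpha\ge\lambda^{1/5}$. Call a quantity \emph{small} if it is at most $b^{O(1)}\lambda/\alpha$. Fix $v\in V$, and put $a_A(z)=\hat A(v,z)$ for $A\in\cA$ and $z\in F$.

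\smallskip
\emph{Step 1.} For $z\ne0$, let $\psi(z,f)$ be a most frequent value of $a_A(z)$ among the $A\in\cA$ with $Az=f$. If $A-A'$ is nonsingular on $F/\langle z\rangle$, then $a_A(z)=a_{A'}(z)$ by \eqref{border}. Apply \eqref{mixing} in each coset of $\cF(F/\langle z\rangle)$, comparing the most frequent value with each of the others. For uniform $A\in\cF(F)$ we obtain
\begin{equation}\label{psi}
 \Pr\bigl(A\in\cA,\ a_A(z)\ne\psi(z,Az)\bigr)\le b^{O(1)}\lambda.
\end{equation}
Write $z_2=z_0+z_1$. Since $a_A$ is linear, \eqref{psi} shows that
\begin{equation}\label{additive}
 \psi(z_2,Az_2)=\psi(z_0,Az_0)+\psi(z_1,Az_1)
\end{equation}
fails with small probability for uniform $A\in\cA$. By \eqref{sampling}, the same is true for uniform $A\in\cF(F)$.

\smallskip
\emph{Step 2.} A \emph{solution} for a triple $(A_0,A_1,A_2)\in\cF(F)^3$ is a pair $(z_0,z_1)\in F^2$ with
\begin{equation}\label{solution}
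 A_0z_0+A_1z_1=A_2z_2,\qquad(A_0-A_1)(z_1,z_0)=0.
\end{equation}
For a triple in $\cA^3$, the \emph{defect} of a solution is $a_{A_2}(z_2)-a_{A_0}(z_0)-a_{A_1}(z_1)$. Call such a triple \emph{bad} if it has a solution with nonzero defect. We claim that the bad triples have small density in $\cF(F)^3$.

A fixed nonzero pair solves a random triple with probability at most $b^{1-D}$. So on average a triple has at most $b^{D+1}$ linearly independent solutions and $b^{O(1)}$ dependent ones. For independent $z_0,z_1$, condition \eqref{solution} says that some form $A$ satisfies $Az_i=A_iz_i$ for $i=0,1,2$. Hence a uniform choice among all triples with an independent solution marked is made as follows: choose $(z_0,z_1)$ and $A$ uniformly, and then each $A_i$ uniformly subject to $A_iz_i=Az_i$. By \eqref{psi} and \eqref{additive}, there is small probability that the triple lies in $\cA^3$ and the defect is nonzero.

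On the other hand, a bad triple has at least $b^{D-O(1)}$ solutions with nonzero defect. Indeed, the first equation of \eqref{solution} defines a space of dimension at least $D$. On it, the second equation and a prescribed value of the defect amount to equations over $\mathbb{F}_q$ of total degree at most $6$. By Warning's theorem \cite[Theorem 6.11]{LN}, a solvable system of total degree $g$ in $m>g$ variables has at least $q^{m-g}$ solutions. Comparing the two counts proves the claim.

\smallskip
\emph{Step 3.} By \eqref{mixing}, the pairs in $\cA^2$ with regular difference have density at least $\alpha^2/3$. So we can fix $A_0,A_1\in\cA$, with $B=A_0-A_1$ regular, such that the forms $A_2$ completing a bad triple have density at most $b^{O(1)}\lambda/\alpha^3\le\alpha/4$. By \eqref{border}, $a_{A_0}-a_{A_1}$ vanishes on $\rad B$, so it equals $B(x,\cdot)$ for some $x\in F$. Put
\[
 a'_A=a_A-a_{A_1}-(A-A_1)(x,\cdot).
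\]
These functionals have the same defects as the $a_A$, and $a'_{A_0}=a'_{A_1}=0$. If $A_2\in\cA$ does not complete a bad triple, then $a'_{A_2}(z_2)=0$ for every solution. With $C=A_2-A_1$, condition \eqref{solution} reads $Bz_0=Cz_2$ and $C(z_2,z_2)=B(z_0,z_0)$.

In the Hermitian and symmetric cases, it follows that $a'_{A_2}$ vanishes on the isotropic vectors of the form $C-CB^{-1}C=CB^{-1}(A_0-A_2)$. These span $F$ if this form has rank at least $3$, and then $a'_{A_2}=0$. Otherwise $A_2-A_0$ or $A_2-A_1$ has nullity at least $D/2-1$. Such $A_2$ have density at most $b^{O(1)}\lambda\le\alpha/4$, since a random form has on average at most $b$ nonzero radical vectors.

In the alternating case the second equation is automatic. If $y$ spans $\rad B$, then $a'_{A_2}$ vanishes on the kernel of $C(y,\cdot)$, so $a'_{A_2}=\mu\,C(y,\cdot)$ for some scalar $\mu$. We keep the most frequent $\mu$.

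In all cases there is a linear functional $\ell$ on $F\oplus F^\vee$ such that
\begin{equation}\label{linear}
 a_A(z)=\ell(z,Az)\quad(z\in F)
\end{equation}
for all $A$ in a subset of $\cA$ of density at least $\alpha/2b$ in $\cF(F)$. By \eqref{psi}, and \eqref{sampling} for this subset, $\psi(z,Az)\ne\ell(z,Az)$ has small probability for uniform $z\ne0$ and $A\in\cF(F)$. Distinct linear functionals differ on at least half of the vectors. So, by \eqref{psi} again, the $A\in\cA$ violating \eqref{linear} have small density.

\smallskip
\emph{Step 4.} Write $\ell(z,f)=a(z)+f(x_v)$ with $x_v\in F$. Then \eqref{linear} says that $\hat A(v-x_v,\cdot)|_F=a$. Let $v$ run through a basis of a complement of $F$, and let $R$ be the complement spanned by the vectors $v-x_v$. After discarding a set of density at most $nb^{O(1)}\lambda/\alpha$, all $\hat A$ agree on $R\times F$. For the remaining forms,
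\[
 \rk(A-A')+\rk(\hat A-\hat A')|_R\le D,
\]
so $\hat A|_R=\hat A'|_R$ whenever $A-A'$ is regular. Classify these forms by $\hat A|_R$. If those outside a largest class have density $\beta$, then the classes can be split into two groups, each of density at least $\beta/2$. Now \eqref{mixing} gives $\beta\le5b\lambda$. The largest class lies in a pencil, and $nb^{O(1)}\lambda/\alpha+5b\lambda\le\lambda^{1/5}$. This proves

\begin{lem}\label{dense}
Let $n$ be large and $D\ge n/5$. If the members of a $D$-family have distinct restrictions to some $D$-dimensional subspace, then all but at most $b^{-D/10}N_0$ of them lie in one pencil. \qed
\end{lem}

\subsection{The stability theorem}
Let $n$ be large and let $Y$ be any $D$-family. Two applications of Lemma \ref{centres}(i) show that its centres are pairwise within distance $D-2r$. Delete the members within distance $r$ of a centre, and call the rest $Y_1$. No subset of $Y_1$ has a centre. If $r=0$, then $Y_1$ is empty. If $1\le r<n/10$, then $|Y_1|\le(b^{-\gamma_0n}+b^{O(1)-n/2})N$ by Lemmas \ref{rigid}, \ref{loose} and \eqref{small r}.

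Suppose $r\ge n/10$, and call a pencil \emph{heavy} if it contains at least $b^{-D/15}N_0$ members of $Y$. There is at most one heavy pencil. To see this, take two, which are cosets of $\cF(V/R)$ and $\cF(V/R')$, and let $F$ be a common complement of $R$ and $R'$. Choose $\lfloor b^{-D/15}N_0/2\rfloor$ members of $Y$ from each, with all restrictions to $F$ distinct. Lemma \ref{dense} gives a pencil sharing more than $b^{1-D}N_0$ forms with each of the two. But distinct pencils share at most $b^{c(D-1)}\le b^{1-D}N_0$ forms, so all three coincide.

Remove the heavy pencil, if any, from $Y_1$. The resulting family has at most $b^{-\gamma_0n}N$ loose members. It has at most $b^{-D/20}N_0$ rigid members, since otherwise Lemmas \ref{rigid} and \ref{dense} would produce another heavy pencil. We conclude:

\begin{thm}\label{stability}
There is an absolute constant $\gamma>0$ with the following property. Let $n$ be large and let $Y$ be a $D$-family. Then any two centres of $Y$ are within distance $D-2r\le1$, and there is a pencil such that all but at most $b^{-\gamma n}N$ members of $Y$ lie in this pencil or within distance $r$ of a centre. \qed
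\end{thm}

\section{The Erd\H{o}s--Ko--Rado theorem for Hermitian, alternating and quadratic forms graphs}

The graphs $\Her_q(n)$, $\Alt_q(n)$ and $\Qua_q(n)$ have as vertices the Hermitian forms on $V=\mathbb{F}_{q^2}^n$, the alternating forms on $V=\mathbb{F}_q^n$, and the quadratic forms on $V=\mathbb{F}_q^n$. Two forms whose difference has rank $i$ are at distance $i$, $i/2$ and $\lceil i/2\rceil$, respectively. The diameters are $d=n$, $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$; see \cite[\S\S9.5--9.6]{BCN} and \cite{Egawa}.

Let $\Gamma$ be one of these graphs, let $0<t<d$, and put $w=d-t$. With $D$ as in the table below, a set has width at most $w$ precisely when its differences have rank at most $D$. Let $P$ be the set of forms whose radical contains a fixed subspace of codimension $D$. Its size is $q^{w^2}$ for $\Her_q(n)$ and $q^{w(2w+1)}$ otherwise. Define $T$ by the table, where $H$ is a fixed hyperplane and $S$ is a fixed subspace of codimension $w/2$. The last column will be justified below.
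\smallskip
\begin{center}
\begin{tabular}{llcll}
\hline\hline
\multicolumn{1}{c}{$\Gamma$} & $w$ & $D$ & $A\in T$ when & $|T|\ge|P|$ iff\\
\hline
$\Her_q(n)$ & even & $w$ & $A|_S=0$ & $4n\ge5w$\\
 & odd & $w$ & $\rk A|_{H\times V}\le(w-1)/2$ & $4n\ge5w+3$\\
$\Alt_q(n)$ & even & $2w+1$ & $\rk A\le w$ & $2n\ge5w+3$\\
 & odd & $2w+1$ & $\rk A|_H\le w-1$ & $2n\ge5w+3$\\
$\Qua_q(n)$ & any & $2w$ & $\rk A\le w$ & $2n\ge5w+1$\\
 & odd & $2w$ & $\rk A|_H\le w-1$ & $2n\ge5w+1$\\
\hline\hline
\end{tabular}
\end{center}
\smallskip
All these sets have width at most $w$, by subadditivity of rank. For $\Qua_q(n)$ with $w$ odd there are two choices of $T$, which will turn out to have equal size. Until \S\ref{even} we assume that $q$ is odd if $\Gamma=\Qua_q(n)$, so that \S\ref{sec: approach} applies.

\subsection{The best position of a ball}\label{position}
After a translation $(z,f)\mapsto(z,f-A_0z)$, any generator takes the form $Z=U\oplus U^\perp$, where $U\subseteq V$ and $U^\perp\subseteq V^\vee$ is its annihilator. Then $L_A\cap Z\cong\rad(A|_U)$. So the forms within distance $r$ of $Z$ are those of nullity at least $h=n-r$ on $U$. If there are any, then $\dim U=h+m$ with $0\le m\le r$.

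Put $(j)=\prod_{i=1}^j(1-b^{-i})$ and $\rho_j=p_j/(j)$. Put also $\theta_j=(h+j)/(h-1)$, a quotient of two such products, so that $1=\theta_{-1}>\theta_0>\theta_1>\cdots$. A random form in dimension $j$ has nullity $x$ with probability
\[
 \gauss{j}{x}_bp_{j-x}b^{c(j-x)-c(j)}=b^{-c(x)}\rho_{j-x}\,(j)/(x).
\]
When a random row and column are added, the nullity falls with probability $1-b^{-x}$ and rises with probability $b^{c(x)-c(x+1)}$. On passing from dimension $h+j$ to $h+j+1$, it therefore falls from $h$ with probability $b^{-c(h)}\theta_j\rho_j$, and rises to $h$ with probability $b^{-c(h)}\theta_j\rho_{j+1}$. Hence the nullity on $U$ is at least $h$ with probability $b^{-c(h)}g_m$, where
\begin{equation}\label{gm}
 g_m=1+\sum_{j=0}^{m-1}\theta_j(\rho_{j+1}-\rho_j)=\sum_{j=0}^{m-1}(\theta_{j-1}-\theta_j)\rho_j+\theta_{m-1}\rho_m.
\end{equation}
The last expression is a convex combination of $\rho_0=1,\rho_1,\dots,\rho_m$.

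For Hermitian forms, $\rho_j=\prod_{i\le j}(1-(-q)^{-i})^{-1}<1$ when $j\ge1$, so only $m=0$ is optimal. For symmetric forms, $\rho_j=\prod_{2i\le j}(1-q^{-2i})^{-1}$, so the optimal values are $m=r$ and, when $r$ is odd, $m=r-1$. For alternating forms, $\rho_j$ is the same product for even $j$ and is zero for odd $j$. For even $m$ we then have $g_{m+1}<g_m$ and, as $h\ge2$,
\[
 g_{m+2}-g_m=\theta_m\rho_m\Bigl(\frac{1-q^{-h-m-1}}{1-q^{-m-2}}-1\Bigr)>0.
\]
So only the largest even $m\le r$ is optimal. Apart from $\Her_q(n)$ with $w$ odd, the optimal balls are thus exactly the sets $T$, up to translation and change of basis.

For $\Her_q(n)$ with $w=2r+1$, consider instead the forms within distance $r$ of $\Pi_J$, where $\dim J=n-1$. Choose a vertex of $\Pi_J$ other than the gate of $V^\vee$, and translate it to $U'\oplus U'^\perp$. Then $J=U\oplus U'^\perp$ for a hyperplane $U$ of $U'$. The condition on $A$ becomes
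\[
 \dim\{z\in U:A(U',z)=0\}\ge h,
\]
where now $h=n-1-r$ and $\dim U=h+m$ with $0\le m\le r$. It says that the nullity is at least $h$ on both $U$ and $U'$. Its probability is $b^{-c(h)}(g_m-\theta_m\rho_m)$, so by \eqref{gm} the number of such forms is
\begin{equation}\label{odd}
 N_r\sum_{j=0}^m\theta_{j-1}\rho_jb^{-j}.
\end{equation}
Only $m=r$ is optimal, and this gives $T$. If $q=2$ and $r\ge1$, then $|T|\ge9N_r/8$.

In all cases \eqref{gm} and \eqref{odd} give $N_r\le|T|<2N_r$. Since $N_r$ and $|P|=N_0$ are powers of $q$, we have $|T|\ge|P|$ if and only if $N_r\ge N_0$. By \eqref{Nj}, this is the last column of the table.

\subsection{Largest families}\label{largest}
We first note that a form $B$ outside a pencil is within distance $D$ of at most $3/5$ of the pencil, and of at most $1/q$ of it in the Hermitian case. We may take the pencil to be $\cF(V/R)$. Choose $z\in R$ with $Bz\ne0$, and a $(D+1)$-space $W$ with $W\cap R=\langle z\rangle$ and $B(W,z)\ne0$. Let $W'=\{x\in W:B(x,z)=0\}$. For $A$ in the pencil, $(A-B)|_W$ is nonsingular exactly when the induced form on $W'/(W'\cap\langle z\rangle)$ is. This induced form is uniformly distributed, and its dimension is even in the alternating case. The bounds on $p_m$ give the assertion.

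Now let $d$ be large and let $Y$ be a largest set of width at most $w$, so that $|Y|\ge\max\{|P|,|T|\}\ge N$. If $Y$ has no centre, then by Theorem \ref{stability} it contains more than $3/5$ of a pencil, and so equals that pencil. Suppose $Y$ has a centre $Z$. Unless $\Gamma=\Her_q(n)$ with $w$ odd, all differences in $Y$ have rank at most $2r$. Then Lemma \ref{centres}(i) puts $Y$ within distance $r$ of $Z$, and \S\ref{position} shows that $Y$ is equivalent to $T$.

It remains to treat $\Her_q(n)$ with $w=2r+1$. Suppose $Y$ has a second centre $Z'$, as it does when $r=0$. Then $J=Z\cap Z'$ has dimension $n-1$. Every member of $Y$ is within distance $r+1$ of both centres, hence within distance $r$ of $\Pi_J$ by \eqref{gate}. Again $Y$ is equivalent to $T$. Finally suppose that $Z$ is the only centre. By \S\ref{position}, at most $N_r/q$ forms are within distance $r$ of $Z$. If $Y$ were not a pencil, Theorem \ref{stability} would give
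\[
 |Y|\le N_0/q+N_r/q+b^{-\gamma n}N<\max\{|P|,|T|\},
\]
where for $q=2$ we use $|T|\ge9N_r/8$. This is impossible.

\subsection{Quadratic forms in even characteristic}\label{even}
Let $\Gamma=\Qua_q(n)$ with $q$ even and $d$ large. We compare $\Gamma$ with $\Alt_q(n+1)$, which has the same parameters \cite{Egawa}. (A similar exchange of quadratic and linear data underlies the construction in \cite{QXGK}.) The polar form $B_Q$ of a quadratic form $Q$ is alternating, and forms with the same polar form differ by the square of a linear functional. For even $k$, we have $\rk Q\le k$ if and only if either $\rk B_Q<k$, or $\rk B_Q=k$ and $Q$ vanishes on $\rad B_Q$. Also $\rk Q\le k+1$ if and only if $\rk B_Q\le k$. Counting over each polar form shows that $P$ and $T$ have the same sizes as in $\Alt_q(n+1)$. For $x\in V$, the additive involution $Q\mapsto Q+B_Q(x,\cdot)^2$ preserves rank, so it is an automorphism of $\Gamma$; cf.~\cite{MPS}.

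Let $Y$ have width at most $w$, and let $Y'$ be its set of polar forms. Then for $Q,Q'\in Y$,
\begin{equation}\label{agree}
 \rk(B_Q-B_{Q'})=2w\quad\Longrightarrow\quad Q=Q'\text{ on }\rad(B_Q-B_{Q'}).
\end{equation}
For $B\in Y'$, let $K_B$ be the span of the spaces $\rad(B-B')$ with $B'\in Y'$ and $\rk(B-B')=2w$. Let $\tilde Y$ consist of the alternating forms $A$ on $V\oplus\langle v\rangle$ with $B=A|_V\in Y'$ and $A(v,K_B)=0$. Then $\tilde Y$ has width at most $w$: whenever a difference has rank $2w$ on $V$, its new row vanishes on the radical, and the rank does not increase. By \eqref{agree}, two members of $Y$ over $B$ differ by $u^2$ with $u(K_B)=0$. Hence $|Y|\le|\tilde Y|\le\max\{|P|,|T|\}$.

Suppose equality holds. By \S\ref{largest}, $\tilde Y$ is a translate of a set $P$ or $T$ of $\Alt_q(n+1)$. After translating $Y$, we may assume that $Y'$ is the restriction to $V$ of that set.

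\smallskip
\emph{Case $P$.} Here $w$ is large. Let $R$ be the common radical and $R'=R\cap V$, so that $Y'$ consists of all alternating forms on $W=V/R'$. In large dimension the regular forms generate the group of all forms, by \eqref{mixing}. So by \eqref{agree} all members of $Y$ agree on $R'$, and we may assume that they vanish there. If $R\subseteq V$, then $Y=P$.

Otherwise $\dim W=2w+1$. The same argument on $W/\langle z\rangle$ shows that $Q(z)=\psi(z,B_Qz)$ for all $Q\in Y$ and some function $\psi$. Let $p=(z,f)$ and $p'=(z',f')$, with $z,z'$ independent, $f(z)=f'(z')=0$ and $f(z')=f'(z)$. They lie in a common $L_B$, so
\[
 \psi(p+p')=\psi(p)+\psi(p')+f(z').
\]
Take $p_1=(e_1,0)$, $p_2=(e_2,0)$, $p_3=(e_3,e_2^*)$ and $p_4=(e_4,e_1^*)$, for dual bases $e_i,e_i^*$. Expanding $\psi$ along $(p_1+p_2)+(p_3+p_4)$ gives $\sum\psi(p_i)$, while expanding along $(p_1+p_3)+(p_2+p_4)$ gives $1+\sum\psi(p_i)$. This contradiction is a version of Mermin's square \cite{Mermin}.

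\smallskip
\emph{Case $T$.} Here $n-2w\ge n/5$. The set is defined by $\rk A|_U\le k$, where $k\in\{w,w-1\}$ is even and $U$ has codimension $w-k$ in $V\oplus\langle v\rangle$. If $U=V$, then $Y=\{Q:\rk Q\le w\}$. Otherwise put $U'=U\cap V$ and $M=U'\oplus U'^\perp\subseteq V\oplus V^\vee$. Then $Y'=\{B:\rk B|_{U'}\le k\}$. Comparing fibres, $K_B=\rad(B|_{U'})$ if this rank is $k$, and $K_B=0$ otherwise. Consider only the $B$ of the first kind. The spaces $L_B\cap M$ are precisely the $(n-w)$-subspaces of $M$ meeting $V^\vee$ trivially.

Let $p=(z,f)\ne0$ lie in $L_B\cap M$ and in $L_{B'}\cap M$. A random $(n-w)$-subspace of $M$ through $p$ meets $V^\vee$ nontrivially with probability at most $1/2$. It fails to span $M$ together with a given one of these two spaces with probability at most $q^{2w+1-n}$. So there is $B''$ with $p\in L_{B''}$ such that $L_{B''}\cap M$ spans $M$ with each of them. Then $L_B\cap L_{B''}$ is orthogonal to $M$, hence contained in $M$, and $\rk(B-B'')=2w$. Likewise $\rk(B'-B'')=2w$. By \eqref{agree}, the value $\psi(p)=\sqrt{Q(z)}$ is the same for members $Q$ of $Y$ over $B$ and over $B'$.

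Thus $\psi$ is well defined on $M\setminus V^\vee$. It is linear on each $2$-space meeting $V^\vee$ trivially, and hence on $U'\oplus0$. For $g\in M\cap V^\vee$ and $p,p'$ independent modulo $V^\vee$, expanding $\psi(p+p'+g)$ in two ways gives $\psi(p+g)-\psi(p)=\psi(p'+g)-\psi(p')$. This difference is therefore a homogeneous function of $g$ alone. As $\dim M\cap V^\vee\le1$, it follows that $\psi(z,f)=u(z)+f(x)$ for some linear $u$ and some $x\in V$. The automorphism $Q\mapsto Q+u^2+B_Q(x,\cdot)^2$ now maps $Y$ into $\{Q:\rk Q|_{U'}\le k\}$, which is one of the sets $T$.

\smallskip
Collecting the results of this section, we obtain

\begin{thm}\label{main}
There is an absolute constant $d_0$ with the following property. Let $q$ be any prime power, and let $\Gamma$ be $\Her_q(n)$, $\Alt_q(n)$ or $\Qua_q(n)$, of diameter $d\ge d_0$. Let $0<t<d$, and let $Y$ be a set of vertices of width at most $w=d-t$. Then
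\[
 |Y|\le\max\{|P|,|T|\},
\]
with equality if and only if an automorphism of $\Gamma$ maps $Y$ onto a set $P$ or $T$ of this size. \qed
\end{thm}

\section{The Erd\H{o}s--Ko--Rado theorem for unitary and symplectic groups}

A set of linear maps on $V$ is \emph{$t$-intersecting} if any two of them agree on some $t$-dimensional subspace. For general linear groups with $n$ large in terms of $t$, the largest such sets were studied in \cite{EKL,ES}. Let $G$ be the unitary group $GU(n,q)$, or the symplectic group $Sp(n,q)$ with $q$ odd, acting on its $n$-dimensional space $V$. Form the orthogonal sum of $V$ and a copy of $V$ carrying the negated form. The graphs of the elements of $G$ are generators of this space. Hence $G$ is a subset of the Hermitian or symplectic graph $\Pi$ of \S\ref{sec: approach}, and $\partial(g,h)=\rk(g-h)$. The standard order formulas show that $|G|/|\Pi|$ and $k_n/|\Pi|$ exceed $0.55$ in every dimension.

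Let $n$ be large, $0<t<n/5$ and $D=n-t$. Then $N_r\le b^{-r/2}N_0$ by \eqref{Nj}. Call the set of generators opposite to a given one a \emph{chart}; it is a copy of $\cF(V)$. Let $Y\subseteq G$ be a largest $t$-intersecting set. By Theorem \ref{stability}, in each chart all but $o(N_0)$ members of $Y$ lie in one $\Pi_J$ with $\dim J=t$. Here $o(\cdot)$ refers to $n\to\infty$, uniformly in $q$ and $t$.

Put $\nu=|\Pi_J|$, so that $N_0\le\nu\le2N_0$. Averaging $|G\cap\Pi_J|$ over $J$ gives $|Y|\ge0.55\nu$. Averaging over charts then gives a $J$ with $|Y\cap\Pi_J|\ge N_0/4$. Suppose $Y\not\subseteq\Pi_J$. Some chart contains at least $1/10$ of each of $Y\cap\Pi_J$ and $Y\setminus\Pi_J$, since the two proportions have average sum above $1.1$. For $J'\ne J$ we have $|\Pi_J\cap\Pi_{J'}|=o(N_0)$, so the subspace attached to this chart is $J$. It follows that $|Y\setminus\Pi_J|=o(N_0)$. By \eqref{gate}, a member of $Y\setminus\Pi_J$ is at distance more than $D$ from the at least $0.55\nu$ vertices of $\Pi_J$ opposite to its gate. Thus $|Y|\le0.45\nu+o(N_0)$, a contradiction. Hence $Y=G\cap\Pi_J$, which is a coset of a pointwise stabilizer.

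If instead $n/5+1<t\le n-2$, then \eqref{Nj} gives $N_r\ge b^{\kappa n}N_0$ for an absolute $\kappa>0$. By averaging, some ball of radius $r$ contains at least $0.55k_r>\nu$ elements of $G$. Therefore:

\begin{thm}\label{groups}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, and let $G$ be $GU(n,q)$, or $Sp(n,q)$ with $q$ odd. If $0<t<n/5$, then every largest $t$-intersecting subset of $G$ is a coset of the pointwise stabilizer of a $t$-dimensional subspace. If $n/5+1<t\le n-2$, then no such coset is largest. \qed
\end{thm}

\end{document}
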